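# ω^ω-bases and Tukey types of free products and free topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leiderman, Pestov and Tomita proved that the free product of countably many separable topological groups with ω^ω-bases has an ω^ω-base, and that so does the free topological group of a separable uniform space with an ω^ω-base. We replace these sufficient conditions by ZFC characterizations valid for all free products and all uniform spaces. In particular, their conditions are necessary unless the group is a P-group. We compute the exact Tukey type of the neighbourhood filter in many cases, including all separable and all metrizable ones. We also extend their main theorem to uncountable groups, and answer in the negative a question of theirs and a question of Gong and Peng.

## 1. Introduction

For directed sets, write $P\succeq Q$ if there is a monotone map $P\to Q$ with cofinal image, and $P\equiv Q$ if $P\succeq Q\succeq P$. Filters are ordered by reverse inclusion, and products coordinatewise. For filters, $\succeq$ is the Tukey order.

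Let $\mathcal N(K)$ be the neighbourhood filter of the identity $e$ of a topological group $K$. The group *has an $\omega^\omega$-base* if $\omega^\omega\succeq\mathcal N(K)$. A uniform space $(X,\mathcal U)$ has one if $\omega^\omega\succeq\mathcal U$.

Groups carry the right uniformity unless stated otherwise. Thus $A\subseteq K$ is *uniformly discrete* if it is *$O$-separated* for some $O\in\mathcal N(K)$, meaning that $ab^{-1}\notin O$ for distinct $a,b\in A$. A countable union of uniformly discrete sets is *σ-uniformly discrete*. A *P-group* is a group whose neighbourhood filter is closed under countable intersections.

We treat two constructions together.

* **Case (F).** $(X,\mathcal U)$ is a nonempty Hausdorff uniform space, and $K=F(X)$ is its free topological group. This is the free group on $X$ with the finest group topology making $X\to K$ uniformly continuous for the two-sided uniformity. Tychonoff spaces are included through their fine uniformities.
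* **Case (∗).** $(G_i)_{i\in I}$ is a family of at least two nontrivial Hausdorff groups, and $K=\ast_{i\in I}G_i$ is their topological free product. Here $(X,\mathcal U)$ is the uniform sum $\bigsqcup_iG_i$, so $\mathcal U\equiv\prod_i\mathcal N(G_i)$.

### Previous results

The main theorem of Leiderman, Pestov and Tomita [LPT, Theorem 3.1] concerns a *countable* group with the finest group topology in which countably many given filters converge to $e$. If the filters have $\omega^\omega$-bases, so does the group. They deduce, in both cases above, that $K$ has an $\omega^\omega$-base when $X$ is separable and has one. They ask whether "countable" can be replaced by "separable" in their theorem.

In case (F), Banakh and Leiderman [BL] proved the converse for Tychonoff spaces that are not P-spaces, and more generally for their "ω-universal" uniform spaces that are not P-spaces. They treated all Tychonoff spaces under a set-theoretic hypothesis that follows from $\mathfrak b=\mathfrak d$, and asked for a ZFC characterization [BL, Problem 9.11].

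The free Abelian topological group of $X$ has Tukey type $\mathcal U^\omega$ [NT, Ga]. For ω-narrow $X$, the character of $F(X)$ is the cofinality of $\mathcal U^\omega$ [NT]. Gong and Peng [GP] proved that $\mathcal N(F(X))\equiv\mathcal U^\omega$ for non-discrete $\operatorname{add}(\mathcal U)$-precompact spaces, which include the infinite compact spaces. They observed that [NT] gives the same conclusion for separable metrizable uniform spaces, and asked whether it holds for every ω-narrow space [GP, §3].

I know of no earlier converse, or general computation of Tukey types, in case (∗).

### New results

**Theorem A.** *In both cases (F) and (∗) the following hold.*

1. *If $\mathcal U$ is not closed under countable intersections, then $K$ has an $\omega^\omega$-base if and only if $X$ is separable and has an $\omega^\omega$-base.*
2. *If $\mathcal U$ is closed under countable intersections, then $\mathcal N(K)\equiv\prod_{n\ge1}\mathcal U_n$, where $(X^n,\mathcal U_n)$ is the $n$-th semi-uniform power of $X$, defined in §6. Hence $K$ has an $\omega^\omega$-base if and only if all these powers do.*

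Thus a free product of at least two nontrivial Hausdorff groups, not all P-groups, has an $\omega^\omega$-base **if and only if** there are countably many factors and each is separable and has an $\omega^\omega$-base. In case (F), Theorem A answers [BL, Problem 9.11], for all uniform spaces.

**Theorem B.** *In both cases, let $\lambda$ be an infinite cardinal.*

1. *If some union of at most $\lambda$ precompact sets is dense in $X$, then $\mathcal U^\lambda\succeq\mathcal N(K)$.*
2. *If $\lambda=\omega$, or $X$ has a σ-uniformly discrete subset of size $\lambda$, then $\mathcal N(K)\succeq\mathcal U^\lambda$.*

Consequently $\mathcal N(K)\equiv\mathcal U^\omega$ whenever $X$ has a dense σ-precompact subset, for example when $X$ is separable or σ-compact. If $X$ has a dense σ-uniformly discrete subset and $d(X)$ denotes its density, then
$$\mathcal N(K)\equiv\mathcal U^{\,\omega+d(X)}.$$
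This covers every metric space, with either its metric or its fine uniformity. For metrizable factors that are not all discrete, it gives
$$\mathcal N(\ast_iG_i)\equiv\omega^\lambda,\qquad \lambda=\omega+\sum_i d(G_i).$$

**Theorem C.** *Let a group $K$ carry the finest group topology in which a filter $\mathcal F$ converges to $e$.*

1. *Let $\lambda$ be infinite, let $Y$ generate $K$ as a monoid, and let $D$ be a union of at most $\lambda$ precompact subsets of $K$. If $Y\subseteq FD$ for every $F\in\mathcal F$, then $\mathcal F^\lambda\succeq\mathcal N(K)$.*
2. *There is such a group that is Hausdorff and separable, for which $\mathcal F$ is the tail filter of a single sequence, and which has no $\omega^\omega$-base. In fact $\mathcal N(K)\equiv[\mathfrak c]^{<\omega}$.*

Taking $Y=D=K$ countable in (1), and intersecting the given filters, recovers [LPT, Theorem 3.1]. Part (2) answers the question of [LPT].

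**Theorem D.** *In ZFC there is a Lindelöf, hence ω-narrow, space $X$ whose fine uniformity satisfies $\mathcal U^\omega\not\succeq\mathcal N(F(X))$.*

This answers the question of Gong and Peng. Under $\mathfrak b=\omega_1$, a negative answer already follows from [BL, Example 9.10], on which our example is modelled. In §5 we also remove the hypothesis $\omega_1<\mathfrak b$ from a theorem of [BL] on free topological vector spaces.

### Standard facts

A *seminorm* on a group is a function $\nu\ge0$ with $\nu(e)=0$, $\nu(g^{-1})=\nu(g)$ and $\nu(gh)\le\nu(g)+\nu(h)$. Every neighbourhood of $e$ contains $\{\nu<1\}$ for some continuous seminorm $\nu$ [AT, §3.3]. A free product of Hausdorff groups is Hausdorff [Gr].

If $P\succeq Q_n$ for finitely many $n$, then $P\succeq\prod_nQ_n$. The same holds for countably many $n$ if $P$ is *σ-directed*, that is, if its countable subsets are bounded.

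Call the signs $\pm1$ *admissible* in case (F), and only $+1$ in case (∗). For $U\in\mathcal U$ put
$$F_U=\{x^{\varepsilon}y^{-\varepsilon}:(x,y)\in U,\ \varepsilon\text{ admissible}\}.$$
In both cases $K$ has the finest group topology in which the filter generated by the sets $F_U$ converges to $e$. The admissible powers of elements of $X$ generate $K$ as a monoid.

In case (F), the map $X\to K$ is a uniform embedding. To see this, extend $x\mapsto\rho(x,\cdot)\in\ell_\infty(X)$ to $K$ for each bounded uniformly continuous pseudometric $\rho$. In case (∗), the natural homomorphism from $K$ to the box product of the $G_i$ is continuous. Taking traces of neighbourhoods therefore gives $\mathcal N(K)\succeq\mathcal U$ in both cases.

## 2. Upper bounds and Theorem C

The first lemma is a form of the Roelcke–Dierolf description [RD] used in [LPT].

**Lemma 2.1.** *Let $K$ have the finest group topology in which $\mathcal F\to e$. Let $(M_p)_{p\in P}$ be a decreasing family of subsets of $K$, indexed by a directed set, such that:*

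* *(a) for all $p\in P$ and $g\in K$ there is $F\in\mathcal F$ with $gFg^{-1}\subseteq M_p$;*
* *(b) every neighbourhood of $e$ contains some $M_p$.*

*Then $P^\omega\succeq\mathcal N(K)$.*

*Proof.* For $\mathbf p=(p_n)\in P^\omega$ define a seminorm by
$$\nu_{\mathbf p}(g)=\min\Big(1,\ \inf\Big\{\sum_j2^{-n_j}: g=m_1^{\pm1}\cdots m_k^{\pm1},\ m_j\in M_{p_{n_j}}\Big\}\Big).$$
The conjugates of $\nu_{\mathbf p}$ generate a group topology in which $\mathcal F\to e$, by (a). Hence $\nu_{\mathbf p}$ is continuous, and $\mathbf p\mapsto\{\nu_{\mathbf p}<1\}$ is a monotone map into $\mathcal N(K)$.

Given a continuous seminorm $\nu$, use (b) to choose $p_n$ with $M_{p_n}\subseteq\{\nu<2^{-n}\}$. Then $\{\nu_{\mathbf p}<1\}\subseteq\{\nu<1\}$, so the map is cofinal. ∎

**Proof of Theorem C(1).** A product of two precompact sets $C,C'$ is precompact. Indeed, given $W\in\mathcal N(K)$, choose a finite $S$ with $C\subseteq WS$. Choose $W'\in\mathcal N(K)$ with $sW's^{-1}\subseteq W$ for $s\in S$, and a finite $S'$ with $C'\subseteq W'S'$. Then $CC'\subseteq W^2SS'$. If $W$ is symmetric, these choices also give
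$$cW'c^{-1}\subseteq W^3\quad\text{for all }c\in C.\tag{1}$$

Let $\mathcal C$ consist of $\{e\}$ and all finite products of the given precompact sets, so $|\mathcal C|\le\lambda$. For $p\in\mathcal F^{\mathcal C}$ put
$$A_p=\bigcup_{C\in\mathcal C}\ \bigcup_{c\in C}c\,\big(p(C)\cup p(C)^{-1}\big)\,c^{-1}.$$
These sets are symmetric and decrease with $p$. By (1), every neighbourhood of $e$ contains one of them.

We claim that $Y^n\subseteq A_p^n\cdot\bigcup\mathcal C$ for all $n$. This is clear for $n=0$. Let $g=uc$ with $u\in A_p^n$ and $c\in C\in\mathcal C$, and let $y\in Y$. Write $y=fd$ with $f\in p(C)$ and $d\in D$. Then $gy=u(cfc^{-1})(cd)$, which proves the claim by induction.

For $g=uc$ as above we have $g\,p(C)\,g^{-1}\subseteq A_p^{2n+1}$. Therefore the sets
$$M_{(p_n)}=\bigcup_nA_{p_n}^{2n+1},\qquad (p_n)\in(\mathcal F^{\mathcal C})^\omega,$$
satisfy (a). They satisfy (b) because each $p_n$ can be chosen separately. Lemma 2.1 gives $\mathcal F^\lambda\succeq\mathcal N(K)$. ∎

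**Proof of Theorem B(1).** Apply Theorem C(1) to the filter generated by the $F_U$. Take for $Y$ the admissible powers of elements of $X$, and for $D$ those of elements of the given dense set. ∎

**Proof of Theorem C(2).** Let $A$ be the additive group of all functions $a:2^{<\omega}\to\mathbb Z/3$ whose support meets every branch of the binary tree in a finite set. The group $\{\pm1\}^\omega$ acts on $A$, with its $k$-th coordinate multiplying the values on level $k$.

Let $\sigma_n$ change the signs on exactly the levels $\ge n$, and let $\Sigma$ be the countable group generated by the $\sigma_n$. Give $K=A\rtimes\Sigma$ the finest group topology in which $\sigma_n\to e$.

Let $a^{\ge n}$ be the part of $a$ supported on levels $\ge n$. Since $-2=1$ in $\mathbb Z/3$,
$$a^{\ge n}=\sigma_n(a)-a=\sigma_na\sigma_n^{-1}a^{-1}\longrightarrow e.\tag{2}$$
So the finitely supported functions are dense in $A$, and $K$ is separable.

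Let $E=\bigoplus_\omega\mathbb Z/3$ be discrete. With $\Sigma$ topologized as a subgroup of $\{\pm1\}^\omega$, the group $E\rtimes\Sigma$ is a Hausdorff topological group in which $\sigma_n\to e$. Restriction to a branch $x\in2^\omega$ therefore gives a continuous homomorphism $p_x:K\to E\rtimes\Sigma$. These homomorphisms separate points, so $K$ is Hausdorff. Each subgroup $W_x=p_x^{-1}(\{0\}\times\Sigma)$ is open.

Let $J\subseteq2^\omega$ be infinite. Choose $x_k\in J$ that split from an accumulation point of $J$ at strictly increasing levels. The nodes $s_k\subset x_k$ just after the splittings form an infinite antichain, whose indicator function $a$ belongs to $A$. No $a^{\ge n}$ lies in $\bigcap_{x\in J}W_x$. By (2), this intersection is not a neighbourhood of $e$.

Thus $W\mapsto\{x:W\subseteq W_x\}$ is a monotone cofinal map $\mathcal N(K)\to[2^\omega]^{<\omega}$. Conversely, $[\mathfrak c]^{<\omega}\succeq\mathcal N(K)$, since a separable regular space has weight at most $\mathfrak c$.

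Finally, suppose $(V_\alpha)$ were an $\omega^\omega$-base, and choose $\alpha_x$ with $V_{\alpha_x}\subseteq W_x$. For some distinct $x_k$, the sequence $(\alpha_{x_k})$ converges in the Baire space, so it is pointwise bounded. Then $\bigcap_kW_{x_k}$ is a neighbourhood of $e$, a contradiction. ∎

## 3. Independence of conjugates

We show that conjugation by the elements of a uniformly discrete set imposes independent conditions on a neighbourhood of $e$. Conjugation has been used for lower bounds in $F(X)$ before (see [NT, BL]). Our tool is a topological variant of the Magnus embedding, which also works for free products of groups whose left and right uniformities differ.

**Lemma 3.1.** *Let $A$ be a uniformly discrete subset of a topological group $K$, and let $O_a$ be a neighbourhood of $a$ for each $a\in A$. There is an Abelian topological group $L$ of functions $K\to\ell_\infty(A)$ such that:*

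* *the formula $(k\cdot f)(x)=f(xk)$ defines a jointly continuous action of $K$ on $L$;*
* *evaluation at $e$ is continuous on $L$;*
* *$L$ contains a function $t=(t_a)_{a\in A}$ with $t_a(a)=1$ and $t_a=0$ outside $O_a$.*

*Proof.* Choose a continuous seminorm $\nu$ with $\nu(ab^{-1})\ge4$ for distinct $a,b\in A$. Put $B(x,r)=\{y:\nu(yx^{-1})<r\}$, so that $B(x,r)k=B(xk,r)$. Topologize the bounded functions $K\to\ell_\infty(A)$ by the seminorms
$$\|f\|_{x,r}=\sup_{y\in B(x,r)}\|f(y)\|\qquad(x\in K,\ 0<r<1).$$

Since $\|k\cdot f\|_{x,r}=\|f\|_{xk,r}$, each $k$ acts continuously. If $r<r'<1$ and $\nu(xkx^{-1})<r'-r$, then $\|k\cdot f\|_{x,r}\le\|f\|_{x,r'}$. So the action is jointly continuous at $(e,0)$.

Let $L$ consist of those $f$ for which $k\cdot f\to f$ as $k\to e$. This is an invariant subgroup. The identity
$$k_0k\cdot(f_0+f)-k_0\cdot f_0=k_0\cdot\big((k\cdot f_0-f_0)+k\cdot f\big)$$
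shows that the action on $L$ is jointly continuous.

Choose continuous seminorms $\nu_a$ with $a\{\nu_a<1\}\subseteq O_a\cap B(a,1)$, and put
$$t_a(x)=\max\big(0,\,1-\nu_a(a^{-1}x)\big).$$
Then $|t_a(yk)-t_a(y)|\le\nu_a(k)$ for all $y$ and $k$.

Fix $x$ and $r<1$. The ball $B(x,1)$ meets $B(a,1)$ for at most one $a\in A$, and $B(x,r)k\subseteq B(x,1)$ for $k$ near $e$. For such $k$, the number $\|k\cdot t-t\|_{x,r}$ is at most $\nu_a(k)$, and is zero if there is no such $a$. Hence $t\in L$. ∎

It follows that $L\rtimes K$, with the product topology, is a topological group. A homomorphism $K\to L\rtimes K$ of the form $k\mapsto(\xi_k,k)$ satisfies $\xi_{uv}(x)=\xi_u(x)+\xi_v(xu)$. If $k=wzw^{-1}$, the equation $kw=wz$ gives
$$\xi_k(e)=\xi_z(w)+\xi_w(e)-\xi_w(k).\tag{3}$$

We now define a set $K^\circ\subseteq K$, a filter $\mathcal Q$, and monotone maps $R_w:\mathcal N(K)\to\mathcal Q$ for $w\in K^\circ$, in two situations.

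**Free groups.** Let $K=F(X)$, let $\mathcal Q=\mathcal U$, and let $K^\circ$ be the set of nonempty positive words. Put
$$R_w(W)=\{(x,y):wxy^{-1}w^{-1}\in W\}.$$
Let $\deg:K\to\mathbb Z$ be the continuous homomorphism sending $X$ to $1$.

**Free products of two groups.** Let $K=G*H$, where $G$ and $H$ are Hausdorff, $G$ is nontrivial and $H$ is non-discrete. Fix $g\in G\setminus\{e\}$, and let $\pi=(\pi_G,\pi_H):K\to G\times H$ be the canonical homomorphism.

Let $K^\circ$ consist of the elements $w$ that can be written as $a_1\cdots a_m$, with $m\ge1$ and letters in $G\cup H$, so that
$$a_m\in G\quad\text{and}\quad\pi(a_1\cdots a_j)\ne\pi(w)\ \text{ for }0\le j<m.\tag{4}$$
The word need not be reduced. Put $\mathcal Q=\mathcal N(H)$ and
$$R_w(W)=\{h\in H:w\,hgh^{-1}g^{-1}\,w^{-1}\in W\}.$$

Here **$K^\circ$ is dense in $K$**. Indeed, for any word $u$, the word $uhg$ satisfies (4) for all but finitely many $h\in H$. Since $H$ is non-discrete, $ug$ lies in the closure of $K^\circ$.

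**Proposition 3.2.** *In either situation, let $A\subseteq K^\circ$ be uniformly discrete in $K$, and let $Q_w\in\mathcal Q$ for $w\in A$. There is $W\in\mathcal N(K)$ with $R_w(W)\subseteq Q_w$ for all $w\in A$. In particular, $\mathcal N(K)\succeq\mathcal Q^A$.*

*Proof.* We choose neighbourhoods $O_w$, apply Lemma 3.1, and construct a continuous homomorphism $k\mapsto(\xi_k,k)$ into $L\rtimes K$. The required neighbourhood will be
$$W=\{k:\|\xi_k(e)\|<1\}.$$

*Free groups.* Choose $O_w$ so that $\deg$ is constant on it and $wxy^{-1}\in O_w$ implies $(x,y)\in Q_w$. The map $x\mapsto(t,e)(0,x)$ is uniformly continuous on $X$ for the two-sided uniformity, because translations are. It extends to our homomorphism.

For $w=x_1\cdots x_m\in A$,
$$\xi_w(u)=\sum_{0\le j<m}t(ux_1\cdots x_j).$$
The $w$-coordinate of this sum vanishes when $\deg u=0$. For $z=xy^{-1}$ we have $\xi_z=t-z\cdot t$. By (3), the $w$-coordinate of $\xi_{wzw^{-1}}(e)$ is $1-t_w(wz)$. If $wzw^{-1}\in W$, it follows that $wz\in O_w$, so $(x,y)\in Q_w$.

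*Free products.* For each $w\in A$ fix a word satisfying (4), with prefixes $v_j=a_1\cdots a_j$. Choose $O_w$ so that every $u\in O_w$ satisfies
$$\pi(u)\ne\pi(v_j)\ \ (j<m),\qquad \pi_G(u)\neq\pi_G(w)g,\qquad \pi_H(u)\in\pi_H(w)Q_w.$$
Define the homomorphism by $a\mapsto(0,a)$ on $G$, and by
$$h\mapsto(t,e)(0,h)(t,e)^{-1}=(t-h\cdot t,\ h)$$
on $H$. It is continuous on each factor, hence on $K$. We have
$$\xi_w(u)=\sum_{j:\ a_j\in H\setminus\{e\}}\big(t(uv_{j-1})-t(uv_j)\big).$$
Only proper prefixes occur here, since $a_m\in G$. So the $w$-coordinate vanishes for $u\in\ker\pi$.

Let $z=hgh^{-1}g^{-1}\in\ker\pi$. By (3), the $w$-coordinate of $\xi_{wzw^{-1}}(e)$ is
$$t_w(w)-t_w(wh)+t_w(whg)-t_w(whgh^{-1})=1-t_w(wh).$$
If $wzw^{-1}\in W$, it follows that $wh\in O_w$, so $h\in Q_w$. ∎

## 4. Proof of Theorem B(2)

**Case (F).** Fix $x_0\in X$. The set $\{x_0^n:n\ge1\}\subseteq K^\circ$ is $(\ker\deg)$-separated. Proposition 3.2 therefore settles the case $\lambda=\omega$.

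Now let $D=\bigsqcup_{n\ge1}D_n\subseteq X$ have size $\lambda$, with each $D_n$ uniformly discrete. Applied to $\{x_0^n:n\ge1\}$, the proposition gives $W$ such that $x_0^ndd'^{-1}x_0^{-n}\notin W$ for all $n$ and all distinct $d,d'\in D_n$. The set
$$\{x_0^nd:n\ge1,\ d\in D_n\}\subseteq K^\circ$$
has size $\lambda$ and is $(W\cap\ker\deg)$-separated. A second application gives $\mathcal N(K)\succeq\mathcal U^\lambda$.

For free products we need a substitute for the degree.

**Lemma 4.1.** *If $G,H$ are nontrivial Hausdorff groups, then $G*H$ has an unbounded continuous seminorm $\nu$ with $\nu\le1$ on $G\cup H$.*

*Proof.* Let $\Gamma=G\times H$ act on its bounded real functions by $(\gamma\cdot f)(x)=f(x\gamma)$. Let $E$ be the space of those $f$ with $\|\gamma\cdot f-f\|_\infty\to0$ as $\gamma\to e$, under the supremum norm. Then $E\rtimes\Gamma$ is a topological group.

Fix nontrivial $g\in G$ and $h\in H$. Choose a continuous seminorm $\mu$ on $\Gamma$ such that $t(x)=\max(0,1-\mu(g^{-1}x))$ vanishes at $e$, $h$ and $gh$. Then $t\in E$ and $t(g)=1$.

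The maps $a\mapsto(0,a)$ on $G$ and $a\mapsto(t-a\cdot t,a)$ on $H$ extend to a continuous homomorphism $k\mapsto(\eta_k,\pi(k))$. Since the action is isometric, $\nu(k)=\|\eta_k\|_\infty$ is a continuous seminorm. It is at most $1$ on $G\cup H$.

For $c=ghg^{-1}h^{-1}$ we have $\pi(c)=e$ and
$$\eta_c(e)=t(g)-t(gh)+t(h)-t(e)=1.$$
Hence $\eta_{c^n}=n\eta_c$ and $\nu(c^n)\ge n$. ∎

**Lemma 4.2.** *Let $G,H$ be nontrivial Hausdorff groups, and let $K=G*H$. Suppose that $\lambda=\omega$, or that one factor has a σ-uniformly discrete subset of infinite size $\lambda$. Then $\mathcal N(K)\succeq(\mathcal N(G)\times\mathcal N(H))^\lambda$.*

*Proof.* We first find a uniformly discrete subset of $K$ of size $\lambda$. For $\lambda=\omega$, Lemma 4.1 provides one. Otherwise, by symmetry, suppose that $D=\bigsqcup_nD_n\subseteq H$ has size $\lambda$, with $D_n$ being $V_n$-separated for some $V_n\in\mathcal N(H)$. If $H$ is discrete, then $D$ is $(\ker\pi_H)$-separated and we are done with this step. So assume that $H$ is non-discrete.

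Take $\nu$ from Lemma 4.1. By density, choose $w_n\in K^\circ$ with $\nu(w_{n+1})\ge\nu(w_n)+3$. These elements form a uniformly discrete set, so there is $W$ with $R_{w_n}(W)\subseteq V_n$ for all $n$. Choose a symmetric $O\in\mathcal N(K)$ with $O^4\subseteq W\cap\{\nu<1\}$. Let $M$ be a maximal $O$-separated set, so that $K=OM$.

Assign to each $d\in D_n$ a pair $(m,m')\in M\times M$ with $w_nd\in Om$ and $w_ngd\in Om'$. Suppose that $d\in D_n$ and $d'\in D_{n'}$ receive the same pair. Then $|\nu(w_nd)-\nu(w_{n'}d')|<1$, which forces $n=n'$. For $h=dd'^{-1}$, both $w_nhw_n^{-1}$ and $w_nghg^{-1}w_n^{-1}$ lie in $O^2$. Thus
$$w_n\,hgh^{-1}g^{-1}\,w_n^{-1}\in O^4\subseteq W.$$
So $h\in V_n$, and $d=d'$. The assignment is injective, and hence $|M|\ge\lambda$.

In all cases we now have a uniformly discrete subset of $K$ of size $\lambda$. If $H$ is non-discrete, a sufficiently small perturbation moves it into the dense set $K^\circ$ and keeps it uniformly discrete of size $\lambda$. Proposition 3.2 gives $\mathcal N(K)\succeq\mathcal N(H)^\lambda$. If $H$ is discrete, this relation is trivial. By symmetry, $\mathcal N(K)\succeq\mathcal N(G)^\lambda$. ∎

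**Case (∗).** Fix an index $0\in I$ and write $K=G*H$, where $G=G_0$ and $H=\ast_{i\ne0}G_i$. Then $\mathcal N(G)\times\mathcal N(H)\succeq\mathcal U$, so it suffices to check the hypothesis of Lemma 4.2.

Let $D=\bigcup_nD_n\subseteq X$ have size $\lambda$, with each $D_n$ uniformly discrete. If $|D\cap G_0|=\lambda$, we are done. Otherwise we may assume that $D\cap G_0=\varnothing$.

For fixed $n$, choose symmetric $V_i\in\mathcal N(G_i)$ such that $D_n\cap G_i$ is $V_i$-separated and $D_n\cap V_i\subseteq\{e\}$. The nonidentity elements of $D_n$ are then uniformly discrete in the box product, and hence in $H$. The same is true of any family $b_i\in G_i\setminus\{e\}$, $i\ne0$. Together these sets form a σ-uniformly discrete subset of $H$ of size at least $\lambda$. ∎

## 5. Necessity of separability

The next lemma uses the familiar device of indexing by finite initial segments of elements of $\omega^\omega$; compare [CO, B].

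**Lemma 5.1.** *Let $f_\alpha:Z\to\omega$, for $\alpha\in\omega^\omega$, be functions with $f_\alpha\le f_\beta$ whenever $\alpha\le\beta$.*

1. *If $Z$ is uncountable, it has an infinite subset on which every $f_\alpha$ is bounded.*
2. *If $Z$ is a nonseparable uniform space with an $\omega^\omega$-base, it has an infinite uniformly discrete subset on which every $f_\alpha$ is bounded.*

*Proof.* For $s\in\omega^{<\omega}$ put
$$Z_s=\{z:f_\beta(z)\le|s|\text{ for all }\beta\supset s\}.$$
For all $z$ and $\alpha$ there is $n$ with $z\in Z_{\alpha|n}$. Otherwise, choose $\beta_n\supset\alpha|n$ with $f_{\beta_n}(z)>n$. The $\beta_n$ have a pointwise upper bound $\beta$, and $f_\beta(z)>n$ for all $n$, which is impossible.

Enumerate $\omega^{<\omega}$ as $(s_j)$, and put
$$N_k(z)=\bigcap\{Z_{s_j}:j\le k,\ z\in Z_{s_j}\},$$
where the empty intersection is $Z$. These sets form a countable family $\mathcal M$, and $z\in N_k(z)$. Moreover,
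$$\text{if }z_k\in N_k(z)\text{ for all }k,\text{ then every }f_\alpha\text{ is bounded on }\{z_k:k\in\omega\}.\tag{5}$$
Indeed, if $z\in Z_{\alpha|n}$, then $z_k\in Z_{\alpha|n}$ for all large $k$.

For (1), choose $z$ outside all finite members of $\mathcal M$. Then choose distinct $z_k\in N_k(z)$ and apply (5).

For (2), let $(U_\alpha)$ be an $\omega^\omega$-base of symmetric entourages, and put $U_s=\bigcap_{\beta\supset s}U_\beta$. For each pair $(N,s)\in\mathcal M\times\omega^{<\omega}$ such that $N\subseteq U_s[S]$ for some finite $S\subseteq Z$, fix one such $S$. The union $C$ of the chosen sets is countable, so there are $z$ and $\alpha$ with $z\notin U_\alpha[C]$.

Since $U_{\alpha|k}\subseteq U_\alpha$, the set $N_k(z)$ is not covered by finitely many $U_{\alpha|k}$-balls, for any $k$. Choose recursively
$$z_k\in N_k(z)\setminus U_{\alpha|k}[\{z_j:j<k\}].$$
For $j<k$ choose $\beta_{jk}\supset\alpha|k$ with $(z_j,z_k)\notin U_{\beta_{jk}}$. At each coordinate, all but finitely many $\beta_{jk}$ agree with $\alpha$, so they have a common upper bound $\beta$. Then $(z_j,z_k)\notin U_\beta$ for all $j<k$. Thus $\{z_k:k\in\omega\}$ is infinite and uniformly discrete, and (5) applies. ∎

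Consider either situation of §3, and suppose that $\mathcal Q$ is not σ-directed. Fix $Q_0\supseteq Q_1\supseteq\cdots$ in $\mathcal Q$ with $\bigcap_nQ_n\notin\mathcal Q$. For $W\in\mathcal N(K)$ define
$$n_W:K^\circ\to\omega,\qquad n_W(w)=\min\{n:R_w(W)\not\subseteq Q_n\}.$$
This function increases as $W$ shrinks. Furthermore,
$$\text{on each infinite uniformly discrete subset of }K^\circ,\text{ some }n_W\text{ is unbounded}.\tag{6}$$
To see this, take distinct points $w_k$ in the set, and use Proposition 3.2 to arrange $R_{w_k}(W)\subseteq Q_k$ for all $k$.

**Proof of Theorem A(1).** Sufficiency is due to [LPT], and also follows from Theorem B(1). Conversely, let $(W_\alpha)$ be an $\omega^\omega$-base of $K$. Since $\mathcal N(K)\succeq\mathcal U$, the space $X$ has an $\omega^\omega$-base.

In case (F), apply Lemma 5.1(2) to $Z=X\subseteq K^\circ$ and $f_\alpha=n_{W_\alpha}$. By (6), $X$ is separable.

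In case (∗), some factor $H$ is not a P-group, and in particular is not discrete. Write $K=G*H$, where $G$ is the free product of the other factors. The same argument, with $Z=K^\circ$, shows that $K^\circ$ is separable. By density, so is $K$.

Each $G_i$ is a continuous image of $K$, and hence is separable. Any family $b_i\in G_i\setminus\{e\}$ is uniformly discrete in $K$, so $I$ is countable. Thus $X$ is separable. ∎

**Proof of Theorem D.** Let $X$ be the topological sum of a convergent sequence (with its limit) and the space $\omega_1\cup\{\infty\}$. In the latter, the points of $\omega_1$ are isolated and the neighbourhoods of $\infty$ are co-countable.

The space $X$ is regular and Lindelöf. Its fine uniformity has a base of partitions, each consisting of a tail of the sequence with its limit, a tail of $\omega_1$ with $\infty$, and singletons. Therefore
$$\mathcal U\equiv\omega\times\omega_1,\qquad\mathcal U^\omega\equiv\omega^\omega\times\omega_1.$$
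Also, every countable subset of $\omega_1$ is uniformly discrete.

Suppose that $(W_{\alpha,\delta})$ is a monotone base at the identity of $F(X)$, indexed by $\omega^\omega\times\omega_1$. For $z\in\omega_1$ put
$$f_\alpha(z)=\sup_{\delta<\omega_1}n_{W_{\alpha,\delta}}(z).$$
This is finite, since a nondecreasing $\omega_1$-sequence of integers is bounded. By Lemma 5.1(1), every $f_\alpha$ is bounded on a single countably infinite subset of $\omega_1$. Hence so is every $n_W$, contradicting (6). ∎

The same lemma applies to the free topological vector space $V(X)$ of a uniform space. The following equivalence is proved in [BL, Theorem 1.1] under $\omega_1<\mathfrak b$.

**Corollary 5.2.** *In ZFC, $V(X)$ has an $\omega^\omega$-base if and only if $X$ is separable and has an $\omega^\omega$-base.*

*Proof.* Sufficiency, and the necessity of an $\omega^\omega$-base for $X$, are ZFC parts of [BL, Theorem 1.1]. Let $(W_\alpha)$ be an $\omega^\omega$-base of $V(X)$, and for $x\in X$ put
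$$f_\alpha(x)=\min\{n\ge1:x\in rW_\alpha\text{ for all }r\ge n\}.$$
If $X$ is nonseparable, Lemma 5.1(2) gives an infinite uniformly discrete set $\{x_n\}\subseteq X$ that is bounded in $V(X)$.

Choose a uniformly continuous pseudometric $\rho$ with $\rho(x_n,x_m)\ge2$ for $n\ne m$, and put $\varphi_n(x)=\max(0,1-\rho(x,x_n))$. At each point at most one $\varphi_n$ is nonzero. Hence
$$\Phi(x)=\sum_n n\,\mathbf 1_{[0,\varphi_n(x))}$$
is 2-Lipschitz from $(X,\rho)$ to the topological vector space $L_0[0,1]$, with metric $\int\min(1,|f-f'|)$. Its continuous linear extension to $V(X)$ sends $\{x_n\}$ to the unbounded set of constant functions $n$. This is a contradiction. ∎

## 6. The remaining case

Assume that $\mathcal U$ is closed under countable intersections. Then it has a base of equivalence relations: intersect a sequence of symmetric entourages with $U_{n+1}\circ U_{n+1}\subseteq U_n$. Call a partition *uniform* if its equivalence relation belongs to $\mathcal U$. In case (∗), each $G_i$ likewise has a base of open subgroups.

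A *partition tree of height $n$* is a sequence of partitions $\mathcal P_k$ of $X^k$, for $0\le k\le n$, such that
$$\mathcal P_{k+1}=\{C\times D:C\in\mathcal P_k,\ D\in\mathcal D_C\},$$
where each $\mathcal D_C$ is a uniform partition of $X$. Its *root* is the single cell of $\mathcal P_0$.

The partitions $\mathcal P_n$ form a base of a uniformity $\mathcal U_n$ on $X^n$. This is the *$n$-th semi-uniform power* of $X$; compare Isbell's semi-uniform product [I] and the covering trees of [NT]. Countably many trees of height $n$ have a common refinement, constructed level by level. So $\mathcal U_n$ is σ-directed.

**Proof of Theorem A(2).**

*Upper bound.* For a sequence $\varepsilon$ of $n$ admissible signs, put $m_\varepsilon(x)=x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}$. We show by induction on $n$ that $m_\varepsilon:(X^n,\mathcal U_n)\to K$ is uniformly continuous.

Given $W\in\mathcal N(K)$, choose a tree such that $m_\varepsilon(C)m_\varepsilon(C)^{-1}\subseteq W$ for all $C\in\mathcal P_n$. For each $C$ fix $c\in m_\varepsilon(C)$. Choose $\mathcal D_C$ whose equivalence relation $U$ satisfies $cF_Uc^{-1}\subseteq W$. For any admissible last sign, the image $S$ of a cell $C\times D$ then satisfies $SS^{-1}\subseteq W^3$. This completes the induction.

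For $\mathbf E=(E_n)\in P=\prod_n\mathcal U_n$, put
$$M_{\mathbf E}=\bigcup_n\ \bigcup_\varepsilon\{m_\varepsilon(x)m_\varepsilon(y)^{-1}:(x,y)\in E_n\}.$$
Uniform continuity gives condition (b) of Lemma 2.1. For (a), write $g=m_\varepsilon(x)$ with $x\in X^n$. There is $U\in\mathcal U$ such that $((x,y),(x,y'))\in E_{n+1}$ whenever $(y,y')\in U$. Thus $gF_Ug^{-1}\subseteq M_{\mathbf E}$.

As $P$ is σ-directed, we obtain $P\succeq P^\omega\succeq\mathcal N(K)$. In particular, $\mathcal N(K)$ is σ-directed. It remains to prove $\mathcal N(K)\succeq\mathcal U_n$ for each $n$.

*Lower bound in case (F).* Fix a tree of height $n$, and let $T=\bigsqcup_{k\le n}\mathcal P_k$. For $x\in X$ and $0\le k<n$, let $\sigma_{k,x}$ be the involution of $T$ that exchanges each $C\in\mathcal P_k$ with $C\times D$, where $x\in D\in\mathcal D_C$, and fixes all other points. For other $k\in\mathbb Z$, let $\sigma_{k,x}$ be the identity. Define a right action of $K$ on $T\times\mathbb Z$ by
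$$(C,k)\cdot x=(\sigma_{k,x}(C),\,k+1).$$

For fixed $C$ and $k$, the value $\sigma_{k,x}(C)$ depends only on the cell of $x$ in one uniform partition. So every point stabilizer contains some $F_U$. The stabilizers generate a group topology, and are therefore open in $K$.

The word $x_1\cdots x_n$ sends $(\text{root},0)$ to $(C,n)$, where $C\in\mathcal P_n$ contains $(x_1,\dots,x_n)$. Hence tuples whose products lie in the same right coset of the stabilizer of $(\text{root},0)$ lie in the same cell. Since the tree was arbitrary, multiplication embeds $(X^n,\mathcal U_n)$ uniformly in $K$. This gives $\mathcal N(K)\succeq\mathcal U_n$.

*Lower bound in case (∗).* Fix proper open subgroups $O_i<G_i$ and elements $b_i\in G_i\setminus O_i$. Let $Z_n\subseteq X^n$ consist of the tuples with $x_k\in G_{i_k}\setminus O_{i_k}$ and $i_k\ne i_{k+1}$. We first show that multiplication embeds $Z_n$ uniformly in $K$.

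Fix a tree of height $n$. After refining it, we may assume that each $\mathcal D_C$ consists of the right cosets of open subgroups $V_{C,i}\le O_i$, $i\in I$. Let $T$ consist of the root and those cells $D_1\times\cdots\times D_k$ in which all the cosets are nontrivial and consecutive cosets lie in different factors.

Suppose $C\in T$ has height less than $n$ and does not end in a coset of $G_i$. Identify
$$\{C\}\cup\{C\times V_{C,i}x:x\in G_i\setminus V_{C,i}\}$$
with the space of right cosets of $V_{C,i}$, taking $C$ as the trivial coset. For fixed $i$ these subsets of $T$ are disjoint. Let $G_i$ act on them by right multiplication and fix all other points.

These actions have open stabilizers. By the universal property, they define an action of $K$ with open stabilizers. For $x\in Z_n$, the product $x_1\cdots x_n$ sends the root to the cell containing $x$. As before, multiplication is a uniform embedding on $Z_n$.

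Now fix distinct indices $0,1\in I$. Split $X$ into four pieces, according to whether a point $x\in G_i$ has $i=0$ and whether $x\in O_i$. This uniform partition splits $X^n$ uniformly into finitely many boxes.

For $x\in G_i$, put $x'=xb_i$ if $x\in O_i$, and $x'=x$ otherwise. On each piece, $x\mapsto x'$ is a uniform embedding into $\bigsqcup_i(G_i\setminus O_i)$. Replace each coordinate $x$ of a tuple by the pair $(x',b_1)$ if $x\in G_0$, and by $(b_0,x')$ otherwise. This maps each box into $Z_{2n}$.

On each box this map is a uniform embedding. Indeed, every uniform partition of a subspace of $X$ is refined by the trace of a uniform partition of $X$. So the uniformity induced on a product of subspaces is generated by the partition trees built from those subspaces. Inserting one-point factors does not change it.

Thus $\mathcal N(K)$ dominates the uniformity of each box. There are finitely many boxes, so $\mathcal N(K)\succeq\mathcal U_n$. ∎

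Under the set-theoretic hypothesis of [BL] the criterion simplifies. The following corollary extends their characterization to free products. Let $\operatorname{add}(\mathcal U)$ be the least size of a family of entourages whose intersection is not an entourage. It is a regular cardinal when $\mathcal U$ is not discrete.

**Corollary 6.1.** *Assume that no regular uncountable $\kappa$ satisfies $\omega^\omega\succeq\kappa^\kappa$. In either case (F) or (∗), let $\mathcal U$ be non-discrete and closed under countable intersections. Then $K$ has an $\omega^\omega$-base if and only if $X$ has one and every uniformly discrete subset of $X$ has size less than $\operatorname{add}(\mathcal U)$.*

*Proof.* Put $\kappa=\operatorname{add}(\mathcal U)$. Under the size condition, every partition tree has fewer than $\kappa$ cells, so its partitions $\mathcal D_C$ have a common uniform refinement. Hence $\mathcal U_n\equiv\mathcal U$, and Theorem A(2) applies.

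Conversely, take entourages $(U_\xi)_{\xi<\kappa}$ whose intersection is not an entourage. The map $U\mapsto\min\{\xi:U\not\subseteq U_\xi\}$ shows that $\mathcal U\succeq\kappa$. A uniformly discrete set of size $\kappa$ would give $\mathcal N(K)\succeq\kappa^\kappa$ by Theorem B(2), so $K$ could not have an $\omega^\omega$-base. ∎

The hypothesis of Corollary 6.1 follows from $\mathfrak b=\mathfrak d$, and its failure is consistent [BL, §2]. It cannot be omitted. For regular uncountable $\kappa$, give $G=\bigoplus_\kappa\mathbb Z/2$ the base of tail subgroups, and let $H$ be discrete of size $\kappa$. The size condition fails, while Theorem B gives $\mathcal N(G*H)\equiv\kappa^\kappa$.
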